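\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mV}{\mathcal{V}}

\begin{document}

\title{The sample size cost of Gaussian approximation for small and rough densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Density estimation and Gaussian white noise are not asymptotically equivalent if the densities are too small or too rough. We determine how much more data one experiment then needs in order to simulate the other. For flat $\beta$-H\"older densities on $[0,1]^d$, $o(n)$ additional observations suffice if $n^{1-2\beta/d}\int f^{-1-2\beta/d}\to0$, and otherwise no constant multiple of $n$ does. For densities bounded below by a power of $n$, we find the exact exponent of the required sample size in each direction. Without a lower bound, both exponents equal $1+d/\beta$, so that simulation is essentially as expensive as learning the density.
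\end{abstract}

\paragraph{AMS 2010 Subject Classification:} Primary 62B15; secondary 62G07, 62G20, 65C50.

\paragraph{Keywords:} Le Cam deficiency; density estimation; Gaussian white noise model; small densities; Bernoulli factory.

\section{Introduction}

Nussbaum \cite{nussbaum} proved that $n$ i.i.d.\ observations from a density $f$ on $[0,1]$ carry asymptotically the same information as the Gaussian white noise model
\begin{align}
	dY(x) = 2\sqrt{f(x)}\,dx + n^{-1/2}dW(x),
	\label{eq.gwn}
\end{align}
if $f$ is bounded away from zero and has H\"older smoothness $\beta>1/2$. Brown et al.\ \cite{bclz} gave explicit transformations. Neither assumption can be dropped. Brown and Zhang \cite{bz} showed this for the smoothness. Ray and Schmidt-Hieber \cite{rsh} showed that the Le Cam distance is asymptotically at least $0.007$ once the densities may fall to the level $n^{-\beta/(\beta+1)}$. For $1/2<\beta\le1$ and densities exceeding this level by a factor $\log^8n$, they found in \cite{rsh2} that the squared distance has the order
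\begin{align}
	1\wedge n^{\frac{1-2\beta}{2\beta+1}}\sup_f\int f^{-\frac{2\beta+3}{2\beta+1}}.
	\label{eq.old}
\end{align}

These results compare the two models at the same sample size, and so do not say how serious a failure of equivalence is. It might be repaired by one percent more data, or it might persist with $n^2$ observations. The issue is raised in \cite{rsh}, where it is observed that pointwise estimation rates and consistency of simple tests agree in the two models even for small densities. We therefore ask how large $N$ must be for one model with sample size $N$ to simulate the other with sample size $n$.

We answer this on $[0,1]^d$, for all $d\geq1$ and $\beta>0$. If $N/n$ is any constant larger than one, the squared deficiency in either direction has the exact order $1\wedge\sup_fJ_n(f)$, where
\begin{align*}
	J_n(f) := n^{1-2\beta/d}\int_{[0,1]^d} f(x)^{-1-2\beta/d}\,dx.
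\end{align*}
There are no logarithmic factors. Hence either $o(n)$ additional observations restore the Gaussian approximation, or no multiple of $n$ does. For a uniform lower bound on the densities, the two cases are separated at $n^{-(2\beta-d)/(2\beta+d)}$. For Lipschitz densities on $[0,1]$ this threshold is $n^{-1/3}$, whereas asymptotic equivalence is already lost at $n^{-1/5}$.

Below the threshold we determine the exponent $\gamma$ such that the deficiency drops from one to zero at $N=n^{\gamma+o(1)}$. It depends on the direction. For example, for densities bounded away from zero and $\beta<d/2$, simulating white noise takes $n^{1/2+d/(4\beta)+o(1)}$ observations, while simulating the sample takes white noise with sample size $n^{d/(2\beta)+o(1)}$. On a H\"older ball with no lower bound, both deficiencies tend to one even if $N=n^{1+d/\beta-\eta}$, for any $\eta>0$. We do not determine the factors $n^{o(1)}$, nor the size of the term $o(n)$ above.

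Measuring a statistical loss in additional observations goes back to Hodges and Lehmann \cite{hl}. The effect of additional observations within one model is studied in \cite{lecam,lz,axelrod}. Upper bounds for simulating one parametric family from a less noisy different one, by rejection sampling, are given in \cite{bbh,lbp,lbp2}. For densities bounded away from zero, our rate $n^{1/2-\beta/d}$ is the one familiar from Gaussian regression \cite{bl,reiss}, where it is a discretization error.

The upper bounds in \cite{nussbaum,bclz,rsh2} rest on quantile couplings, whose local errors accumulate to \eqref{eq.old}. We instead spend the additional observations on removing these errors exactly. The only Gaussian approximation that we need is the central limit theorem in fixed dimension, without a rate.

\section{Main results}

\subsection*{Basic notation and definitions}

For experiments $\mE=(P_f:f\in\Theta)$ and $\mF=(Q_f:f\in\Theta)$ on Polish spaces, the Le Cam deficiency is
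\begin{align*}
	\delta(\mE,\mF):=\inf_M\sup_{f\in\Theta}\|MP_f-Q_f\|_{\TV},
\end{align*}
where $M$ ranges over Markov kernels and $\|P-Q\|_{\TV}=\sup_A|P(A)-Q(A)|$. We call $\mE$ the source and $\mF$ the target. We write $\delta_H$ if total variation is replaced by the Hellinger distance $H$. Thus $\delta\le\delta_H$, and $\delta_H^2$ is subadditive over products. We use three experiments on $[0,1]^d$.

{\it Density estimation $\mE_n^D(\Theta)$:} $n$ i.i.d.\ observations with density $f$, with joint law $P_f^n$.

{\it Gaussian white noise $\mE_n^G(\Theta)$:} the observation \eqref{eq.gwn}, with law $Q_f^n$.

{\it Poisson intensity estimation $\mE_n^P(\Theta)$:} a Poisson process with intensity $nf$.

In the last two, $f$ need not integrate to one and $n$ may be any positive number, which we call the level. In both, the restrictions to disjoint sets are independent, and an observation at level $n_1+n_2$ can be split into independent observations at levels $n_1$ and $n_2$. The restriction to the cube $x+[0,h]^d$ is equivalent to observing $c^{-1}f(x+h\,\cdot)$ on the unit cube at level $nch^d$, for any $c>0$.

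In all three experiments, the squared Hellinger distance between the laws under $f$ and $g$ is at most
\begin{align}
	n\|\sqrt f-\sqrt g\|_2^2.
	\label{eq.hell}
\end{align}
Discarding observations and using Poisson tail bounds gives, for any set of densities and $N\ge(1+\varepsilon)n$,
\begin{align}
	\delta(\mE_N^D,\mE_n^P)+\delta(\mE_N^P,\mE_n^D)\le 2e^{-c(\varepsilon)n}.
	\label{eq.pois}
\end{align}
Throughout, $\rho:=d/(2\beta)$. The constants in $\lesssim$ and $\asymp$ depend only on the fixed parameters of the statement in question.

\subsection*{Function spaces}

Let $\|f\|_{\mC^\beta}$ be the H\"older norm, defined through the derivatives of order strictly less than $\beta$. Let $\mC^\beta(R)$ be the set of densities on $[0,1]^d$ with $\|f\|_{\mC^\beta}\le R$. As in \cite{rsh,rsh2}, we work with the flat H\"older classes
\begin{align*}
	\mH^\beta(R):=\big\{f\in\mC^\beta(R):|\partial^\alpha f|\le Rf^{1-|\alpha|/\beta}\text{ for }1\le|\alpha|<\beta\big\}.
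\end{align*}
For $d=1$ these agree with the classes used there, up to the value of $R$. For $\beta\le1$ the flatness condition is void. The band around $f_0\in\mH^\beta(R)$ is
\begin{align*}
	\mB(f_0):=\{f\in\mH^\beta(2R):f_0/2\le f\le2f_0\}.
\end{align*}
We also need the densities
\begin{align}
	g_\tau(x):=\tau+(1-\tau)(\beta+1)2^{\beta+1}(x_1-1/2)_+^\beta,\qquad 0\le\tau\le1,
	\label{eq.gtau}
\end{align}
which equal $\tau$ on half of the cube. Differentiation shows that they all lie in $\mH^\beta(R_0/2)$ for some $R_0=R_0(\beta,d)$.

\subsection*{Asymptotic equivalence up to $o(n)$ observations}

In the upper bound, one pair of kernels works for the whole class, with an error that adapts to the size of the density.

\begin{thm}
\label{thm.ub}
Let $\beta,R,\varepsilon>0$. There is a constant $C$ such that, whenever $N\ge(1+\varepsilon)n$, there are Markov kernels $M,M'$ with
\begin{align*}
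	\|MP_f^N-Q_f^n\|_{\TV}^2+\|M'Q_f^N-P_f^n\|_{\TV}^2\le CJ_n(f)\quad\text{for all }f\in\mH^\beta(R).
\end{align*}
\end{thm}

This cannot be improved around any density, even with an arbitrary constant multiple of the sample size.

\begin{thm}
\label{thm.lb}
Let $\beta,R>0$ and $\Lambda\ge1$. There are $c>0$ and $n_0$ such that for all $n\ge n_0$, $N\le\Lambda n$, $f_0\in\mH^\beta(R)$ and $\Theta\supset\mB(f_0)$,
\begin{align*}
	\delta\big(\mE_N^D(\Theta),\mE_n^G(\Theta)\big)^2\wedge\delta\big(\mE_N^G(\Theta),\mE_n^D(\Theta)\big)^2\ge c\big(1\wedge J_n(f_0)\big).
\end{align*}
\end{thm}

\begin{cor}
\label{cor.iff}
Let $f_{0,n}\in\mH^\beta(R)$ and $\mB(f_{0,n})\subset\Theta_n\subset\mH^\beta(2R)$, with $\sup_{f\in\Theta_n}J_n(f)\lesssim J_n(f_{0,n})$. For the parameter spaces $\Theta_n$, the following are equivalent.
\begin{itemize}
\item[(i)] $J_n(f_{0,n})\to0$.
\item[(ii)] For some $N=n+o(n)$, both $\delta(\mE_N^D,\mE_n^G)$ and $\delta(\mE_N^G,\mE_n^D)$ tend to zero.
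\item[(iii)] For some $N=O(n)$, one of these deficiencies tends to zero.
\end{itemize}
For $\Theta_n=\{f\in\mH^\beta(R):f\ge\tau_n\}$ with $R\ge R_0$ and $\tau_n\le1/4$, both (ii) and (iii) are equivalent to $\tau_n\gg n^{-(2\beta-d)/(2\beta+d)}$.
\end{cor}

\begin{proof}
Theorem \ref{thm.ub}, with $\varepsilon$ tending to zero sufficiently slowly, shows that (i) implies (ii). Clearly (ii) implies (iii), and (iii) implies (i) by Theorem \ref{thm.lb}. For the last claim, take $f_{0,n}=g_{2\tau_n}$ and replace $R$ by $R/2$.
\end{proof}

Under (i), every procedure for a bounded loss in one model thus has a counterpart in the other which uses $n+o(n)$ observations and has the same risk up to $o(1)$.

As an example, let $d=1$, $\beta>1/2$ and $f_{0,n}(x)\propto x^\beta+M_nn^{-\beta/(\beta+1)}$, with the second term bounded. Then $J_n(f_{0,n})\asymp M_n^{1-2\beta}$, so (ii) holds on the band around $f_{0,n}$ exactly when $M_n\to\infty$. For a density that is small near a single point we recover the threshold of \cite{rsh}. With $o(n)$ additional observations, neither the logarithmic gap nor the restriction $\beta\le1$ is needed.

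\subsection*{The cost of nonequivalence}

For $0\le a\le1$, let $\Theta_n(a):=\{f\in\mH^\beta(R):f\ge n^{-a}/4\}$. Define
\begin{align*}
	b_j:=(1+2\rho)a-1+\frac{\rho(1-a)}j,\qquad j=1,2,\dots,\infty,
\end{align*}
and
\begin{align*}
	\gamma_D(a):=1+\sup_{j\ge1}\Big(1-\frac1{2j}\Big)(b_j)_+,\qquad\gamma_G(a):=1+(b_1)_+.
\end{align*}

\begin{thm}
\label{thm.exp}
Let $\beta,\eta>0$, $R\ge R_0$ and $0\le a\le1$. For the parameter spaces $\Theta_n(a)$, as $n\to\infty$,
\begin{align*}
	\delta(\mE_N^D,\mE_n^G)\to\begin{cases}1&\text{if }N\le n^{\gamma_D(a)-\eta},\\0&\text{if }N\ge n^{\gamma_D(a)+\eta},\end{cases}
	\qquad
	\delta(\mE_N^G,\mE_n^D)\to\begin{cases}1&\text{if }N\le n^{\gamma_G(a)-\eta},\\0&\text{if }N\ge n^{\gamma_G(a)+\eta}.\end{cases}
\end{align*}
\end{thm}

For $a=0$ and $\beta<d/2$, the exponents are $\gamma_D=(1+\rho)/2$ and $\gamma_G=\rho$. Whenever $a<1$ and $\gamma_G>1$ we have $\gamma_D<\gamma_G$, so it is cheaper to turn a sample into white noise than the reverse. The index $j$ refers to the $j$-th term in the Taylor expansion of the square root. Higher terms take over as the densities become smaller, and $\gamma_D$ has infinitely many linear pieces, which accumulate at $a=(\beta+d)/(\beta+2d)$. At $a=1$ the two exponents meet again.

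\begin{cor}
\label{cor.ball}
Let $\beta,\eta>0$, $R\ge R_0$ and $\mH^\beta(R)\subset\Theta\subset\mC^\beta(R)$. Then $\delta(\mE_N^D(\Theta),\mE_n^G(\Theta))$ and $\delta(\mE_N^G(\Theta),\mE_n^D(\Theta))$ both tend to one if $N\le n^{1+d/\beta-\eta}$, and both tend to zero if $N\gg n^{1+d/\beta}$.
\end{cor}

\begin{proof}
The first claim holds since $\Theta\supset\Theta_n(1)$ and $\gamma_D(1)=\gamma_G(1)=1+d/\beta$. For the second, a $t^2$-net of $\Theta$ in the uniform norm is a Hellinger $t$-net, and there is one with log-cardinality $\lesssim t^{-2d/\beta}$. Take $t^2=N^{-\beta/(\beta+d)}$, so that this is $\lesssim Nt^2$. Selecting a point of the net by robust tests \cite{birge}, or by least squares in the Gaussian model, gives an estimator with $\E\|\hat f^{1/2}-f^{1/2}\|_2^2\lesssim t^2=o(1/n)$. Now draw the target observation with parameter $\hat f$ and use \eqref{eq.hell}.
\end{proof}

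In particular, the Le Cam distance on $\mH^\beta(R)$, bounded below by $0.007+o(1)$ in Corollary 1 of \cite{rsh}, tends to its largest possible value. Up to a factor $n^{o(1)}$, no transformation of the data does better than estimating $f$ and simulating from the estimate.

\subsection*{Overview of the proof}

A flat H\"older density varies by a bounded factor on cubes of side $f^{1/\beta}$. Rescaling such a cube leads to a class of the form
\begin{align*}
	\mU:=\{f:\|f\|_{\mC^\beta}\le K_0,\ f\ge1/K_0\}.
\end{align*}
The upper bounds follow by summing the next result over these cubes.

\begin{prop}
\label{prop.reg}
Let the parameter space be $\mU$ and fix $\varepsilon,\eta,p>0$.
\begin{itemize}
\item[(i)] If $\rho<1$, then for all $n>0$,
\[\delta_H^2(\mE^P_{(1+\varepsilon)n},\mE_n^G)+\delta_H^2(\mE^G_{(1+\varepsilon)n},\mE_n^P)\lesssim n^{1-1/\rho}.\]
\item[(ii)] For $N$ large and $N^{-p}\le n\le N$, $\ \delta_H^2(\mE^G_{N^{1+\eta}},\mE_n^P)\lesssim nN^{-1/\rho}$.
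\item[(iii)] For $N$ large and $N^{-p}\le n\le N$,
\[\delta_H^2(\mE^P_{N^{1+\eta}},\mE^G_{nN^{-\eta}})\lesssim n\Gamma^{1/\rho},\qquad\Gamma:=\sup_{j\ge1}\,(n/N)^{j/(2j-1)}N^{-j}.\]
\end{itemize}
\end{prop}

For (i), we cut the cube into cells with a large but fixed expected number of observations. On each cell $f$ is replaced by a member of a finite-dimensional family, and the central limit theorem provides a transformation with a small error. There are order $n$ cells, so this error must be removed altogether. We discard the output with a small probability and replace it by a draw from exactly the missing part of the target law. That law depends on $f$, but it can be sampled using coins whose biases are values of $f$. The coins are made from the $\varepsilon n$ additional observations. A cell that needs unusually many coins takes them from larger cubes, at the price of a larger bias. This happens so rarely that no logarithm is lost.

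The lower bounds rest on the fact that the two models differ on cells whose expected number $\lambda$ of observations is small. Consider guessing the sign of a perturbation of relative size $\vartheta$ on such a cell. White noise gives an advantage of order $\sqrt\lambda\vartheta$ in every cell. The sample gives an advantage of order $\vartheta$ in a fraction $\lambda$ of the cells, and none in the others. So white noise is better if all signs must be guessed, and the sample is better if only a few guesses are allowed. Sign-guessing problems were used for nonequivalence in \cite{bz,rsh2}. The following version allows abstention and covers both directions.

\begin{lem}
\label{lem.lb}
Let $\sigma_1,\dots,\sigma_m$ be independent uniform signs, and let $f\in\Theta$ be drawn from a prior that depends on them. Suppose that, apart from independent ancillary components, the source observation is $(X_i)_{i\le m}$ and the target observation is $(Y_i)_{i\le m}$. Suppose that the pairs $(\sigma_i,X_i)$ are independent over $i$, and likewise the pairs $(\sigma_i,Y_i)$. Given guesses $a_i=a_i(Y_i)\in\{-1,0,1\}$, put
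\[\pi_i=\P(a_i\ne0),\quad v_i=\E\sigma_ia_i,\quad r_i=v_i/\pi_i,\quad I=\sum_i\pi_ir_i^2,\quad\mu_i=\E[\sigma_i|X_i].\]
Assume that $v_i>0$ and
\begin{align}
	\E(|\mu_i|-\zeta r_i)_+\le\zeta v_i\quad\text{for all }i.
	\label{eq.zeta}
\end{align}
Then the deficiency is at least $1-12\zeta-37/I$. If $\zeta\le1/32$ and $\max_ir_i^2\le I\le1$, it is at least $\sqrt I/32$.
\end{lem}

\begin{proof}
We compare the guesses computed from the true target with those computed from the output of a kernel applied to $X$. In the second case, conditionally on $X$ and the guesses, the $\sigma_i$ are independent with means $\mu_i$. Moreover,
\begin{align}
	\sum r_i|\mu_ia_i|\le\zeta\sum r_i^2a_i^2+\sum r_i(|\mu_i|-\zeta r_i)_+,
	\label{eq.split}
\end{align}
and the last sum has expectation at most $\zeta I$.

Consider the event $\{\sum r_i\sigma_ia_i\ge I/2,\ \sum r_i^2a_i^2\le2I\}$. For the true target, both sums have mean $I$ and variance at most $I$, so the event has probability at least $1-5/I$. For the simulated target, \eqref{eq.split} and Markov's inequality show that the second condition holds together with $\sum r_i|\mu_ia_i|>I/4$ with probability at most $12\zeta$. By the conditional Chebyshev inequality, the event therefore has probability at most $12\zeta+32/I$. This proves the first claim.

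For the second, set $u_i=r_i/(2\sqrt I)\le1/2$, so that $\sum\pi_iu_i^2=1/4$ and $\sum u_iv_i=\sqrt I/2$. Let $V=\sum u_i^2a_i^2$ and $\Psi=e^{-V}\sin(\sum u_i\sigma_ia_i)$. For the true target, $\E\Psi=\operatorname{Im}\prod z_i$ with
\[z_i=1-\pi_i+e^{-u_i^2}(\pi_i\cos u_i+\mathrm{i}\,v_i\sin u_i).\]
Here $1-\tfrac32\pi_iu_i^2\le\operatorname{Re}z_i\le1$, so $\prod|z_i|\ge5/8$ and $\tfrac12u_iv_i\le\arg z_i\le\tfrac85u_iv_i$. Hence $\E\Psi\ge\sqrt I/8$.

For the simulated target, we use that $|\operatorname{Im}zz'|\le|\operatorname{Im}z|+|\operatorname{Im}z'|$ in the unit disc. The conditional mean of $\Psi$ is then at most $e^{-V}\sum u_i|\mu_ia_i|$. By \eqref{eq.split} and $Ve^{-V}\le1/2$, we get $\E\Psi\le2\zeta\sqrt I\le\sqrt I/16$. Since $|\Psi|\le1$, the claim follows.
\end{proof}

\section{Proofs}

We first prove the theorems, taking Proposition \ref{prop.reg} for granted. We write $h_B$ for the side length of a cube $B$, or $h$ if $B$ is clear.

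{\it Blocks:} Let $f\in\mH^\beta(R)$ and $F=\sup_Bf$. A Taylor expansion at the maximizer gives $F-\inf_Bf\lesssim\sum_{1\le j<\beta}F^{1-j/\beta}h^j+h^\beta$. Hence there is $A=A(\beta,d,R)$ such that
\begin{align}
	\sup_Bf\ge Ah^\beta\quad\Longrightarrow\quad\inf_Bf\ge\tfrac12\sup_Bf.
	\label{eq.flat}
\end{align}
Put $K=R\vee2^{\beta+3}A$. Let $\mT(f)$ be the set of dyadic cubes with $\sup_Bf\le Kh^\beta$. We call $B\in\mT(f)$ a block of $f$ if also $\sup_Bf\ge Ah^\beta$. On a block $x_B+[0,h]^d$, flatness and \eqref{eq.flat} give $h^{-\beta}f(x_B+h\,\cdot)\in\mU$ for some $K_0=K_0(\beta,d,R)$. This rescaling multiplies levels by $h^{\beta+d}$. Summing a geometric series at each $x$,
\begin{align}
	\sum_{B\in\mT(f)}(nh_B^{\beta+d})^{1-1/\rho}=n^{1-1/\rho}\int\sum_{B\in\mT(f):\,x\in B}h_B^{-\beta(1+1/\rho)}\,dx\lesssim J_n(f).
	\label{eq.sum}
\end{align}

Blocks can be found from a Poisson or Gaussian observation at level $n'$. Starting from the unit cube, keep $B$ if its count exceeds $2An'h^{\beta+d}$, or in the Gaussian model if $\int_BdY>3\sqrt Ah^{\beta/2+d}$. Otherwise, examine its $2^d$ children. If this does not terminate, the kernels below return an arbitrary value.

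Call it an error to keep $B$ when $\sup_Bf<Ah^\beta$, or to subdivide it when $\sup_Bf>8Ah^\beta$. Up to and including the first error, all examined cubes lie in $\mT(f)$. By \eqref{eq.flat} and the Poisson and Gaussian tail bounds, the probability of any error is at most
\begin{align}
	\sum_{B\in\mT(f)}\exp(-cn'h_B^{\beta+d}).
	\label{eq.pilot}
\end{align}
If $\mT(f)$ is finite and there is no error, we obtain a partition into blocks of $f$.

\begin{proof}[Proof of Theorem \ref{thm.ub}]
By Jensen's inequality, $J_n(f)\ge n^{1-1/\rho}$. So we may assume $\rho<1$ and, by \eqref{eq.pois}, replace density estimation by the Poisson model after decreasing $\varepsilon$. If $J_n(f)<\infty$, then $\mT(f)$ is finite by \eqref{eq.sum}. Spend level $\varepsilon n/2$ on finding blocks. Since $e^{-cx}\lesssim x^{1-1/\rho}$ for $x>0$, this fails with probability $\lesssim J_n(f)$, by \eqref{eq.sum} and \eqref{eq.pilot}. Apply Proposition \ref{prop.reg}(i) to the remaining data on each block. By \eqref{eq.sum}, the squared Hellinger errors sum to $O(J_n(f))$.
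\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm.exp}]
Let $\gamma$ be $\gamma_D(a)$ or $\gamma_G(a)$, according to the direction. In both cases $\gamma-1\ge(b_\infty)_+$. We may take $N\asymp n^{1+u}$ with $u>\gamma-1$, and pass to the Poisson model by \eqref{eq.pois} at the cost of a factor two in the levels. Choose $\xi>0$ so small that $u':=u-2\xi$ satisfies $u'-(\gamma-1)>\rho\xi$.

Cubes in $\mT(f)$ have $h^\beta\gtrsim n^{-a}$, and so $h^{\beta+d}\gtrsim n^{-1-b_\infty}$. By \eqref{eq.pilot}, half of the source data find a partition into blocks with probability tending to one. On each block apply Proposition \ref{prop.reg}(ii) or (iii), with $(n,N)$ replaced by
\[n_B=n^{1+\xi}h^{\beta+d},\qquad N_B=n^{1+u-\xi}h^{\beta+d}\ge n^{u'-b_\infty}.\]
The last quantity is a positive power of $n$, so the proposition applies with a fixed $p$. We choose its parameter $\eta$ such that $N_B^\eta\le n^{\xi/2}$. Then the source level is available and the target level is sufficient.

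The error on a block, divided by its volume, is bounded by a decreasing function of $h$. So the total error is at most the value of this function at $h^\beta\asymp n^{-a}$. For the Gaussian source this value has order at most
\[n^{1+\xi-a-(u'-b_\infty)/\rho}=n^{\xi-(u'-b_1)/\rho},\]
and for the Poisson source at most
\[\sup_jn^{1+\xi-a-\frac j\rho\left(\frac{u'}{2j-1}+u'-b_\infty\right)}=\sup_jn^{\xi-\frac j\rho\left(\frac{2j}{2j-1}u'-b_j\right)}.\]
Each is bounded by $n^{\xi-(u'-\gamma+1)/\rho}\to0$.
\end{proof}

\subsection*{Lower bounds}

By \eqref{eq.pois}, we may replace the source $\mE_N^D$ by $\mE_{2N}^P$ and the target $\mE_n^D$ by $\mE_{n/2}^P$. For $N\ge n$, the error $O(e^{-cn})$ is negligible in both theorems. We write $\Lambda=N/n\ge1$.

{\it Construction of the perturbations:} Fix a smooth $\psi\not\equiv0$, compactly supported in $(0,1)^d$, with $\int\psi=0$. Let $Q=x_Q+[0,k]^d$ be a cell on which $f_0\asymp\tau\gtrsim k^\beta$. We add to $f_0$ the function
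\[t\,\tau\vartheta\,\psi_Q,\qquad\psi_Q=\psi\big((\cdot-x_Q)/k\big),\quad|t|\le1,\]
and do so independently on disjoint cells. Suppose that $\tau\vartheta\le c_0k^\beta$ on each cell. Then the total perturbation has H\"older norm $O(c_0)$, and its derivatives of order $0\le j<\beta$ are $O(c_0k^{\beta-j})=O(c_0f_0^{1-j/\beta})$. So the perturbed density lies in $\mB(f_0)$ if $c_0$ is a small constant. We put $\lambda=n\tau k^d$, assume $\lambda\le1$, and check \eqref{eq.zeta} in three situations.

{\it (a) Gaussian source.} Let $t=\sigma$. If $Q$ contains exactly one point, guess the sign of $\psi_Q$ at this point, with $\operatorname{sign}0=1$. Otherwise abstain. Since $\int\psi=0$, we have $\pi\asymp\lambda$, $v\asymp\lambda\vartheta$ and $r\asymp\vartheta$.

In the source, $\mu=\tanh(\ell/2)$, where $\ell$ is the log-likelihood ratio. Given $\sigma$, it is Gaussian with variance $\lesssim\Lambda\lambda\vartheta^2$ and mean plus or minus half its variance. As also $|\mu|\le1$, we get $\E|\mu|^q\lesssim(\Lambda\lambda\vartheta^2)^{q/2}$ for fixed $q\ge1$. Using $(x-z)_+\le x^qz^{1-q}$, condition \eqref{eq.zeta} holds with
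\[\zeta=C_q\Lambda^{1/2}\lambda^{1/2-1/q}.\]

{\it (b) Poisson source.} Let $t=\sigma$ and guess by the likelihood ratio test. Then $\pi=1$ and $v\asymp\sqrt\lambda\vartheta$. The quantity $\E|\mu|$ is the total variation distance between two Poisson processes, which is at most the $L^1$-distance $O(\Lambda\lambda\vartheta)$ of their intensities. So \eqref{eq.zeta} holds with $\zeta=C\Lambda\lambda^{1/2}$.

{\it (c) Poisson source, order $j$.} Suppose that $f_0=\tau$ on $Q$ and that $\lambda,\vartheta\to0$. We use two priors with matching moments, as in functional estimation \cite{lns}. Let $l\sim\operatorname{Bin}(j,1/2)$, $t=l/j$ and $\sigma=(-1)^{j-l}$. For smooth $F$, the mean value theorem for finite differences gives
\begin{align}
	\E\sigma F(t)=(2j)^{-j}F^{(j)}(t^*)\quad\text{for some }t^*\in[0,1].
	\label{eq.diff}
\end{align}
Differentiating the law of the Poisson process in $t$ convolves it with a signed measure that does not depend on $t$. Its variation norm is at most twice the $L^1$-norm of the derivative of the intensity. Thus \eqref{eq.diff} gives
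\[\E|\mu|=\sup_{|g|\le1}\E\sigma g(X)\lesssim(\Lambda\lambda\vartheta)^j.\]
In the target, guess plus or minus the sign of $\int\psi_Q^j(dY-2\sqrt\tau dx)$. With $\Phi$ the standard normal distribution function, this guess has conditional mean
\[F(t)=\pm\big(2\Phi(\sqrt\lambda\,G(t\vartheta))-1\big),\qquad G(z)=\|\psi^j\|_2^{-1}\int\big(2\sqrt{1+z\psi}-2\big)\psi^j.\]
We have $G^{(j)}(0)\ne0$ and $F^{(j)}(t)=\pm2\sqrt\lambda\vartheta^j(\Phi'(0)G^{(j)}(0)+o(1))$, uniformly in $t$. For the right choice of sign, $v\asymp\sqrt\lambda\vartheta^j$. So \eqref{eq.zeta} holds with $\zeta=C_j\Lambda^j\lambda^{j-1/2}$.

\begin{proof}[Proof of Theorem \ref{thm.lb}]
We may assume that $\Lambda$ is an integer and $N=\Lambda n$. The maximal dyadic cubes with $\sup_Bf_0\ge Ah^\beta$ are blocks of $f_0$, and they cover $\{f_0>0\}$. Put $n_B=nh^{\beta+d}$ and let $C_1$ be a large constant.

If all these blocks have $n_B\ge C_1$, then $f_0>0$ by continuity, and $\sum_Bn_B^{1-1/\rho}\asymp J_n(f_0)$. In this case we use all of them. Otherwise, since $\sup f_0\ge1$, for large $n$ there is a point at which $f_0=K(C_1/n)^{\beta/(\beta+d)}$. Its block has $C_1\le n_B\lesssim C_1$, and we use this block only. In both cases the blocks used satisfy $\sum_Bn_B^{1-1/\rho}\gtrsim1\wedge J_n(f_0)$.

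Divide each such block into dyadic cells with $\tau=h^\beta$ and $\lambda\in(2^{-d}\lambda_0,\lambda_0]$. Take $\vartheta=c'(k/h)^\beta$ with $c'\le c_0$. Use (a) with $q=4$, or (b). For a small constant $\lambda_0=\lambda_0(\Lambda)$ we have $\zeta\le1/32$. In both situations,
\[I\asymp\sum_Bn_B\vartheta_B^2\asymp c'^2\lambda_0^{1/\rho}\sum_Bn_B^{1-1/\rho},\]
with constants that do not depend on $C_1,\lambda_0,c'$. The condition $r_i^2\le I$ is automatic in (b). In (a) it follows from $r_i\asymp\vartheta_B$ and $n_B\ge C_1$. We can therefore choose $c'$ such that $1\wedge J_n(f_0)\lesssim I\le1$, and apply the second part of Lemma \ref{lem.lb}.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm.exp}]
The exponents are continuous in $a$ and $\Theta_n(a)$ increases with $a$, so we may assume $a<1$.

Suppose first that $N\le n^{1-\eta}$, where $\eta<1$. For fixed $m$, consider the densities $1+ln^{-1/2+\eta/4}\psi$, $l=1,\dots,m$. They can be told apart with probability tending to one in the target. In the source, their laws merge by \eqref{eq.hell}. So the deficiency is at least $1-1/m-o(1)$ for every $m$. This settles the case where the exponent equals one.

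Otherwise it suffices to take $N\asymp n^{1+u}$ with $u\geq 0$. For the Gaussian source we have $u<b_1$ and set $j=1$. For the Poisson source we fix a finite $j$ with $u<(1-\frac1{2j})b_j$. Let $f_0=g_\tau$ as in \eqref{eq.gtau} with $\tau=n^{-a}/2$, so that $\mB(f_0)\subset\Theta_n(a)$ when the band is formed with radius $R/2$.

For small $\xi\in(0,1-a)$, define $\vartheta\to0$ by $n\tau\vartheta^{2j}=n^\xi$. Divide the half of the cube on which $f_0=\tau$ into dyadic cells with $\tau\vartheta\le c_0k^\beta\lesssim\tau\vartheta$. Then $\lambda\asymp n^{-b_j+\rho\xi/j}$. There are order $n\tau/\lambda$ cells, so $I\asymp n^\xi\to\infty$. If $\xi$ is small enough, then $\zeta\to0$ in (c), and also in (a) for large $q$. The first part of Lemma \ref{lem.lb} completes the proof.
\end{proof}

\subsection*{Exact simulation from coins}

It remains to prove Proposition \ref{prop.reg}. A coin is a random sign, and different coins are independent. We use the following theorem of Nacu and Peres (\cite{np}, Theorem 2 and Proposition 21). Let $F$ be real analytic on a closed interval in $(-1,1)$, with values in $(-1,1)$. Then a coin with mean $F(s)$ can be produced from $T$ coins with unknown mean $s$ in this interval, where $\E e^{T/L}\le2$ for a constant $L$ not depending on $s$.

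Such bounds can be composed. Suppose that a procedure uses $T$ coins. Suppose that each is produced by a subroutine whose cost $T_1$ satisfies $\E e^{T_1/L_1}\le2$ and whose two outputs have probability at least $1/4$. Then $\E[e^{T_1/L_1}|\text{output}]\le e^3$. Conditioning on all outputs and using Jensen's inequality, the total cost $T'$ satisfies
\begin{align}
	\E e^{T'/(3L_1L)}\le\E e^{T/L}\qquad\text{for }L\ge1.
	\label{eq.comp}
\end{align}

For a real power series $u_s=\sum_\alpha u_\alpha s^\alpha$ in $r$ variables, put $\|u\|=\sum_\alpha2^{|\alpha|}|u_\alpha|$. This is a Banach algebra norm. The next lemma uses the Poisson acceptance step familiar from the exact simulation of diffusions \cite{bpr}.

\begin{lem}
\label{lem.sample}
Let $\nu$ be a nonzero finite measure and let $u(y)$ be a power series depending measurably on $y$. Suppose that for all $s$ in a subset of $[-1,1]^r$,
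\[\int e^{2\|u(y)\|}\nu(dy)\le M\int e^{u_s(y)}\nu(dy)<\infty.\]
For unknown $s$ in this set, one can sample from the law proportional to $e^{u_s(y)}\nu(dy)$ using $T$ coins with means among $s_1,\dots,s_r$. Here $\E e^{T/L}\le2$, and $L$ depends only on $M$.
\end{lem}

\begin{proof}
Let $m(y)=\sum_\alpha|u_\alpha(y)|$ and propose $y$ from the law proportional to $e^m\nu$. For each $\alpha$, carry out a Poisson number of tests, with mean $2|u_\alpha(y)|$. A test multiplies $|\alpha|$ coins to obtain a sign with mean $s^\alpha$, and is passed if this is the sign of $u_\alpha(y)$. Accept $y$ if all tests are passed, and otherwise start again.

The acceptance probability is $e^{u_s(y)-m(y)}$, so the output has the required law. A round succeeds with probability at least $1/M$. Its cost $T_1$ satisfies $\E[2^{T_1}|y]=e^{2\|u(y)\|-2m(y)}$, so that $\E2^{T_1}\le M$. Hence $\P(T>t)\le(1-1/M)^j+M^j2^{-t}$ for every $j$. Taking $j$ to be a small multiple of $t$ gives an exponential tail.
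\end{proof}

From now on the source is the Poisson or the Gaussian model, and the target is the other one. The natural parameter of the source is $\theta=\log f$ in the Poisson case and $\theta=2\sqrt f-2$ in the Gaussian case.

Fix points $x_1,\dots,x_r\in[0,1]^d$ at which interpolation by polynomials of degree less than $\beta$ is uniquely solvable. Let $\phi_1,\dots,\phi_r$ be the Lagrange basis. For $\lambda\ge1$ and $k=\lceil\sqrt\lambda\rceil$, let $f_s$ be the function with natural parameter
\begin{align}
	\theta_s=\frac2k\sum_{i=1}^r\artanh(s_i/4)\,\phi_i,\qquad s\in[-\tfrac12,\tfrac12]^r.
	\label{eq.thetas}
\end{align}
Write $S_s$ and $F_s$ for the laws of the source and of the target under $f_s$, both at level $\lambda$.

\begin{lem}
\label{lem.exact}
There is $L_0=L_0(\beta,d)\geq 1$ with the following property. For every $\kappa>0$ and $\lambda\ge\lambda_0(\kappa)$, one draw from $S_s$ can be turned into an exact draw from $F_s$, without knowledge of $s$, using $T$ coins with means among $s_1,\dots,s_r$, where $\E e^{T/L_0}\le1+\kappa$.
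\end{lem}

\begin{proof}
{\it Coupling of the likelihoods:} In both models, the log-likelihood ratio with respect to $s=0$ has the form $\ell_s=\int g_s\,dV-c_s$. In the Gaussian model, $V$ is white noise under $s=0$, and
\[g_s=2\sqrt\lambda(\sqrt{f_s}-1),\qquad c_s=\tfrac12\int g_s^2.\]
In the Poisson model, $V$ is the centered process divided by $\sqrt\lambda$, and
\[g_s=\sqrt\lambda\log f_s,\qquad c_s=\lambda\int(f_s-1-\log f_s).\]
For large $\lambda$ these functions are analytic on the complex polydisc $\max|s_i|\le3$. In both models, as $\lambda\to\infty$,
\[g_s\to g_s^\infty:=2\sum_i\artanh(s_i/4)\phi_i,\qquad c_s\to\tfrac12\int(g_s^\infty)^2,\]
uniformly in $x$ and on the polydisc. By Cauchy's estimates, the Taylor coefficients are $O(3^{-|\alpha|})$ and differ from their limits by $o(1)3^{-|\alpha|}$.

For bounded $g$, the moment $\E\exp|\int g\,dV|$ is bounded in terms of $\|g\|_\infty$, uniformly in $\lambda\ge1$. Since $\sum_\alpha(2/3)^{|\alpha|}<\infty$, Jensen's inequality gives
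\begin{align}
	\E_0e^{q\|\ell\|}\le C_q\quad\text{for every }q,\text{ uniformly in large }\lambda.
	\label{eq.expmom}
\end{align}
By the central limit theorem, we can couple $X\sim S_0$ and $Y\sim F_0$ so that the difference of their vectors $(\int\phi_i\,dV)_{i\le r}$ tends to zero in probability. The coefficient bounds then show that $\|\ell^S(X)-\ell^F(Y)\|\to0$ in probability. Define the power series
\[w(y)=\E\big[e^{\ell^S(X)-\ell^F(Y)}-1\,\big|\,Y=y\big].\]
By \eqref{eq.expmom}, $e_\lambda:=(\E\|w(Y)\|^2)^{1/2}+1/\lambda\to0$.

{\it Correction:} Apply the conditional law of $Y$ given $X$, as a kernel, to the draw from $S_s$. The result $y$ has density $e^{\ell_s^F}(1+w_s)$ with respect to $F_0$. Discard it with probability $p(y)=1\wedge(e_\lambda+2\|w(y)\|)$. The part of $F_s$ that is still missing has density
\[e^{\ell^F_s}\big(1-(1-p)(1+w_s)\big)=p\,e^{u_s},\qquad u:=\ell^F+\log\Big(1-\frac{1-p}p\,w\Big).\]
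Since $\|(1-p)w/p\|\le1/2$, the series $u$ is well defined and $\|u\|\le\|\ell^F\|+\log2$.

The missing mass $\int pe^{u_s}dF_0$ equals the probability of discarding, which is at least $e_\lambda$. On the other hand, \eqref{eq.expmom} and the Cauchy--Schwarz inequality give $\int pe^{2\|u\|}dF_0\le Me_\lambda$ with $M=M(\beta,d)$. So Lemma \ref{lem.sample} applies with $\nu=pF_0$, and we use it to replace a discarded $y$. The output has law exactly $F_s$. Coins are needed with probability at most $Me_\lambda$, and hence $\E e^{T/L_0}\le1+Me_\lambda$.
\end{proof}

We next make coins from data. An $x$-coin is a coin with odds $\P(+)/\P(-)=e^{\theta(x)}$.

\begin{lem}
\label{lem.trial}
There is $c=c(\beta,d)>0$ such that for each $x\in[0,1]^d$, some randomized rule maps a source observation at level one to $+$, $-$ or a blank, with the following properties. If $\|\theta\|_\infty\le c$, both signs have probability at least $c$. If $\theta$ is a polynomial of degree less than $\beta$, their odds are $e^{\theta(x)}$.
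\end{lem}

\begin{proof}
Let $\varphi$ be the vector of monomials of degree less than $\beta$. Let $Z$ be the sum of $\varphi$ over the Poisson points, or $Z=\int\varphi\,(dY-2dx)$ in the Gaussian model. Denote its law under $\theta=0$ by $\nu$. Under $\theta=b\cdot\varphi$, its law is proportional to $e^{b\cdot z}\nu(dz)$.

Let $\nu_+$ be the minimum of $\nu$ and its translate by $\varphi(x)$. Let $\nu_-$ be the translate of $\nu_+$ by $-\varphi(x)$, so that $\nu_\pm\le\nu$. Output $\pm$ with probability $\frac12(d\nu_\pm/d\nu)(Z)$. Under $\theta=b\cdot\varphi$, the odds are $e^{b\cdot\varphi(x)}$ as required. By \eqref{eq.hell}, it remains to bound the mass of $\nu_+$ from below, uniformly in $x$.

This is clear in the Gaussian case, and in the Poisson case if $\beta\le1$. Otherwise, let $\tilde\varphi$ consist of the nonconstant monomials, and let $Z_m$ be its sum over $m$ independent uniform points. The first partial derivatives of $\tilde\varphi$ at the interior points of the cube span the whole space, since a polynomial with zero gradient is constant. So for some $m$ the map defining $Z_m$ is a submersion on an open set, and $Z_m$ has an absolutely continuous component. By Prohorov's theorem, the central limit theorem for $Z_m$ then holds in total variation (see \cite{bc}, Section 2). Hence, for a fixed large $m$, the laws of $Z_{m+1}$ and $Z_m+\tilde\varphi(x)$ are within distance $1/2$ for all $x$. The mass of $\nu_+$ is therefore at least $1/(2e(m+1)!)$.
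\end{proof}

Let $\mV(\omega)=\{f:\|f-1\|_{\mC^\beta}\le\omega\}$. The allocation of data in the next proof is a parking process on the dyadic tree, compare \cite{parking}.

\begin{lem}
\label{lem.pool}
There are $C,\omega_0>0$, depending only on $\beta$ and $d$, such that the following holds for $h=2^{-J}$, $L\ge1$, $0<\kappa\le1$ and $\omega\le\omega_0$. Attach a procedure to each dyadic cube $Q$ of side $h$. The procedures receive independent inputs, whose laws may depend on $f$. The procedure for $Q$ asks successively for $T_Q$ coins, each an $x$-coin at a point $x\in Q$ of its choice. Assume that $\E e^{T_Q/L}\le1+\kappa$ for all $Q$ and all $f\in\mV(\omega)$.

Then the requests can be answered from an independent source observation at level $CLh^{-d}$, in such a way that the joint law of the outputs changes by at most $C\kappa Lh^{2\beta-d}$ in squared Hellinger distance.
\end{lem}

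\begin{proof}
Let $L'=C_1L$ and $P=\lceil C_2L'\rceil$, with constants $C_1,C_2$ chosen below. A token for a cube $B$ is a source observation on $B$ at level $h_B^{-d}$. Give $P$ independent tokens to every dyadic cube of side at least $h$. This requires level $P\sum_{l\ge0}(2^lh)^{-d}\le2Ph^{-d}$.

Run the procedures one after another. When $Q$ asks for an $x$-coin, take an unused token from the smallest $B\supset Q$ that still has one. Rescale it to the unit cube and apply Lemma \ref{lem.trial}. We call this a trial, and repeat it after a blank. If no token is available, we abort. On $B$, the function $\theta$ differs from its Taylor polynomial at $x$ by $O(h_B^\beta)$. For small $\omega_0$, Lemma \ref{lem.trial} and \eqref{eq.hell} therefore show that a trial yields a sign with probability at least $c$, and that the law of this sign is within $O(h_B^\beta)$ of an $x$-coin.

Compare this with an ideal run. There the blanks have the same probabilities, all signs are exact $x$-coins, and a trial that finds no token also returns an exact $x$-coin. The outputs of the ideal run have the desired law. Apply the chain rule for the Kullback--Leibler divergence up to the time of aborting. The squared Hellinger error is then at most a constant times
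\begin{align}
	\sum_Bh_B^{2\beta}\,\E[\text{number of tokens used at }B]+\P(\text{some trial finds no token}),
	\label{eq.kl}
\end{align}
where both terms refer to the ideal run.

In the ideal run, decide the blanks by independent uniform variables, with a separate sequence for each $Q$. The number of trials made by $Q$ is then at most $D_Q$, a sum of $T_Q$ independent geometric variables with parameter $c$. The $D_Q$ are independent. If $C_1$ is large, then $\E e^{D_Q/L'}\le\E e^{T_Q/L}\le1+\kappa$. For larger cubes, define recursively
\[D_B=\sum_{B'\text{ child of }B}(D_{B'}-P)_+.\]
This bounds the number of trials that reach $B$. Let $m_l$ be the maximum of $\E e^{D_B/L'}-1$ over cubes of side $2^lh$. We have $e^{(x-C_2)_+}-1\le e^{-C_2}(e^x-1)$ for $x\ge0$. So, as long as $m_l\le1$,
\[m_{l+1}\le(1+e^{-C_2}m_l)^{2^d}-1\le2^{2^d}e^{-C_2}m_l.\]
For large $C_2$, induction gives $m_l\le\kappa4^{-\beta l}$. Since $\E D_B\le L'm_l$, the first term in \eqref{eq.kl} is at most
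\[\sum_{l\geq0}(2^lh)^{2\beta-d}L'\kappa4^{-\beta l}\lesssim\kappa Lh^{2\beta-d}.\]
The second term is at most $\P(D_{[0,1]^d}>P)\le m_J\le\kappa h^{2\beta}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.reg}(i) and (ii)]
{\it Localization:} We may replace $\mU$ by $\mV(\omega)$ for a constant $\omega>0$ of our choice. Indeed, divide the unit cube into a fixed large number of equal cubes. Use a small fixed fraction of the source data to estimate the average of $f$ on each, or in the Gaussian model the squared average of $\sqrt f$. Rescale each cube and divide $f$ by the estimate, rounded to a fine finite grid. The result lies in $\mV(\omega)$, except on an event whose probability is exponentially small in the source level. The source and target levels are multiplied by the same factor of order one.

{\it Proof of (i):} We may assume that $n$ is large. Divide the unit cube into dyadic cells of side $h$, with $\lambda=nh^d\in[\lambda_0,2^d\lambda_0)$ for a constant $\lambda_0$ chosen below. Split the source into a main part at level $n$ and a reserve at level $\varepsilon n$.

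In a cell $Q$, let $x_{Q,i}$ be the rescaled interpolation points and put $s_i=4\tanh(k\theta(x_{Q,i})/2)$. If $\omega$ is small in terms of $\lambda_0$, then $|s_i|\le1/2$. After rescaling, \eqref{eq.thetas} is the interpolant of $\theta$ on $Q$, which is within $O(h^\beta)$ of $\theta$. By \eqref{eq.hell}, replacing $\theta$ by these interpolants in the main part and in the target costs $O(nh^{2\beta})$ in squared Hellinger distance. Lemma \ref{lem.exact} then transforms the main part exactly into the target on each cell, provided that we have coins with means $s_i$.

To make such a coin, run a random walk whose steps are $x_{Q,i}$-coins until it hits $\pm k$. The sign of the exit point has odds $e^{k\theta(x_{Q,i})}$, and so has mean $s_i/4$. The expected exit time is at most $4k^2$ for every starting point and drift, so the exit time has an exponential tail on the scale $k^2\asymp\lambda$. The theorem of Nacu and Peres turns coins with mean $s_i/4$ into a coin with mean $s_i$. By \eqref{eq.comp}, the number $T_Q$ of $x$-coins used in $Q$ satisfies
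\[\E e^{T_Q/(L_1\lambda)}\le1+\kappa,\]
where $L_1\geq 1$ depends only on $\beta$ and $d$, and in particular not on $\kappa$ or $\lambda$.

We now fix the constants. With $C$ from Lemma \ref{lem.pool}, choose an integer $q$ such that $CL_12^{-qd}\le\varepsilon$. Then choose $\kappa$ with $(1+\kappa)^{2^{qd}}=2$, then $\lambda_0=\lambda_0(\kappa)$, and finally $\omega$. Merge the procedures within each dyadic cube of side $2^qh$. The merged procedures satisfy the assumption of Lemma \ref{lem.pool} with $(h,L,\kappa)$ replaced by $(2^qh,L_1\lambda,1)$. The level required is $CL_1\lambda(2^qh)^{-d}\le\varepsilon n$, so the reserve suffices. The total error is $O(nh^{2\beta})=O(n^{1-1/\rho})$.

{\it Proof of (ii):} Generate a Poisson process with constant intensity $2n$, and keep each point $x$ with probability $f(x)/2$. The result has intensity $nf$. The probability $f(x)/2\in[1/4,3/4]$ is an analytic function of the mean of an $x$-coin. So each decision can be made with the theorem of Nacu and Peres.

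Take a dyadic $h$ with $h^d\asymp1/N$ and $nh^d\le1/4$. The number of coins used in a cell of side $h$ is compound Poisson, and satisfies $\E e^{T_Q/L}\le e^{2nh^d}\le1+4nh^d$ for a constant $L$. By Lemma \ref{lem.pool} with $\kappa=4nh^d$, level $O(N)$ suffices, and the error is $O(nh^{2\beta})=O(nN^{-1/\rho})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.reg}(iii)]
Since $\eta$ is arbitrary and $\Gamma$ decreases in $N$, we may assume that $N$ is a power of $2^d$. We call a quantity negligible if it is smaller than every power of $1/N$. As $\Gamma\ge N^{-p-2}$, polynomially many negligible errors can be ignored.

{\it Expansion of the drift:} Use part of the data to compute a histogram with bins of side $\asymp N^{-1/(2d)}$, and project it onto a fine finite net of $\mU$. This gives $g\in\mU$ with $\|f-g\|_\infty\le N^{-c}$, except with negligible probability. Put $w=f/g-1$, so that $\|w\|_{\mC^\beta}\lesssim1$. Thinning the remaining data gives a Poisson observation of $1+w$ at a level of order $N^{1+\eta}$. For a large fixed $m$ and constants $c_j$,
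\[2\sqrt f=\sqrt g\sum_{j=0}^mc_jw^j+O(\Gamma^{\beta/d}).\]
The term $j=0$ is known.

Let $\Pi_l$ be the $L^2$-projection onto the functions that are polynomials of degree less than $\beta$ on each dyadic cube of side $2^{-l}$. Set $w_0=\Pi_1w$ and $w_l=(\Pi_{l+1}-\Pi_l)w$ for $l\ge1$. Then $w=\sum_lw_l$ and $\|w_l\|_\infty\lesssim2^{-l\beta}$. Expand each $w^j$ into products $w_{l_1}\cdots w_{l_j}$, written so that $l_1$ is the largest index. With $\lambda_l=1\wedge N2^{-ld}$, call a product admissible if
\begin{align}
	\lambda_{l_1}\cdots\lambda_{l_j}\ge(\lambda_{l_1}n/N)^{1/2}.
	\label{eq.adm}
\end{align}
This implies $\lambda_{l_1}\ge n/N$, so there are $O(\log^mN)$ admissible products.

Suppose that \eqref{eq.adm} fails, and denote its left side by $z$. Let $j'$ be the number of indices with $\lambda_{l_i}<1$. Then $j'\ge1$ and $\lambda_{l_1}\le z^{1/j'}$, so that $z<(n/N)^{j'/(2j'-1)}$. Hence
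\[2^{-d(l_1+\dots+l_j)}\le zN^{-j'}\le\Gamma.\]
The inadmissible products thus contribute $O(\Gamma^{\beta/d}\log^mN)$ to the drift. At level $nN^{-\eta}$, omitting them and the Taylor remainder costs $O(n\Gamma^{1/\rho})$ in squared Hellinger distance.

It now suffices to simulate, for each admissible product, white noise with drift $w_{l_1}\cdots w_{l_j}$ at level $n'=nN^{-\eta/2}$. We do so with negligible error from a separate part of the data at level $O(N\log^4N)$. We can then multiply these processes by $c_j\sqrt g$, add them up, and add independent noise to reach level $nN^{-\eta}$.

{\it Simulation of one product:} Divide the unit cube into dyadic cells $Q$ of volume $\lambda_{l_1}/N$. On each child of $Q$, the drift is a polynomial of bounded degree. Take a uniformly bounded basis of these piecewise polynomials, orthonormal for the uniform law on $Q$. For each cell and each basis function $\phi$, we need an independent $\mathcal N(t,1)$ variable with
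\[t=(n'\lambda_{l_1}/N)^{1/2}\,\E\big[\phi(x)w_{l_1}(x)\cdots w_{l_j}(x)\big],\qquad x\text{ uniform on }Q.\]
The remaining coordinates are pure noise.

For a dyadic cube $B$ of side $2^{-l}$, let a token be a Poisson process on $B$ with intensity $\lambda_l(1+w)/|B|$. If $x\in B$ and $y$ runs over the points of a token, then
\[\hat w_l(x)=\lambda_l^{-1}\sum_yG_l(x,y)-1_{\{l=0\}}\]
is unbiased for $w_l(x)$. Here $G_l/|B|$ is the kernel of $\Pi_{l+1}-\Pi_l$, or of $\Pi_1$ if $l=0$, and the $G_l$ are uniformly bounded. We set $\hat w_l=0$ if the token has more than $\log^2N$ points, which causes a negligible bias.

Draw $x$ uniformly from $Q$, use a fresh token for each factor, and form
\[\hat t=(n'\lambda_{l_1}/N)^{1/2}\phi(x)\hat w_{l_1}(x)\cdots\hat w_{l_j}(x).\]
By \eqref{eq.adm}, $|\hat t|\lesssim N^{-\eta/4}\log^{2m}N$, which is less than one for large $N$. A sign with conditional mean $\hat t$ is therefore a coin whose mean differs negligibly from $t$. Lemma \ref{lem.sample}, with $\nu=\mathcal N(0,1)$ and $u_t(y)=ty$, turns such coins into the required normal variable. We stop after $\log^2N$ coins, again with negligible error.

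{\it Supply of tokens:} For the $i$-th factor, give each cube $B$ of side $2^{-l_i}$ its own stock of
\[\lceil\log^4N\rceil\,N|B|/\lambda_{l_i}=\lceil\log^4N\rceil(1\vee N|B|)\]
tokens. This takes level $O(N\log^4N)$. The cube $B$ contains $N|B|/\lambda_{l_1}$ cells, each of which needs $O(\log^2N)$ values of $\hat t$. So the stock suffices for $i=1$.

The other factors need only be evaluated when $\hat w_{l_1}(x)\ne0$. This has probability $O(\lambda_{l_1})$: the bound is trivial if $\lambda_{l_1}=1$, and otherwise the token must contain a point. For $i>1$, the demand at $B$ is thus dominated by a binomial variable with mean $O(N|B|\log^2N)$. By Chernoff's bound, it exceeds the stock with negligible probability. There are polynomially many cubes, and the proof is complete.
\end{proof}

\end{document}
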